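\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[The Density of States for Complex Potentials]
{Nonexistence of the Density of States\\ for Complex Ergodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density of states, non-self-adjoint Schr\"odinger operator, Thouless formula, paperfolding}
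\subjclass[2020]{Primary: 47B36; Secondary: 47B80, 31A05, 37H15}

\begin{abstract}
For a discrete Schr\"odinger operator with a real ergodic potential, the eigenvalue counting
measures of finite boxes converge, and the limit does not depend on the boundary condition.
We show that both statements fail for bounded complex potentials. The counterexample is built
from the paperfolding sequence and takes only the values $0$ and $\pm 2i$. Its Lyapunov
exponent vanishes on a disk. In one dimension there is no other obstruction: for every bounded
ergodic potential whose Lyapunov exponent vanishes on no disk, we prove the Thouless formula
and almost sure convergence along the full sequence of boxes.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the operators
\begin{equation}\label{1.1}
(H_\omega\psi)(n)=\psi(n+1)+\psi(n-1)+V_\omega(n)\psi(n),\qquad V_\omega(n)=v(\tau^n\omega),
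\end{equation}
where $\tau$ is an invertible ergodic transformation of a probability space $\Omega$ and
$v\colon\Omega\to\bbC$ is bounded and measurable. We usually suppress $\omega$.

Let $H_n$ be the $n\times n$ matrix obtained by restricting \eqref{1.1} to $\{1,\dots,n\}$.
For $n\geq3$ and $\theta\in\bbR$, let $H_n^\theta$ be $H_n$ with $e^{i\theta}$ and
$e^{-i\theta}$ placed in the corners $(n,1)$ and $(1,n)$. Thus $H_n$ has Dirichlet and $H_n^0$
has periodic boundary conditions. The probability measures $d\nu_n$ and $d\nu_n^\theta$ give
weight $1/n$ to each eigenvalue of $H_n$ and $H_n^\theta$, counted with algebraic multiplicity.
Their weak limit, when there is one, is the \emph{density of states}.

The transfer matrix is
\begin{equation}\label{1.2}
T_n(z)=\mat{z-V(n)}{-1}{1}{0}\cdots\mat{z-V(1)}{-1}{1}{0}.
\end{equation}
With $P_n(z)=\det(z-H_n)$ and $e_1,e_2$ the standard basis of $\bbC^2$, one has
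\begin{equation}\label{1.3}
T_ne_1=\binom{P_n}{P_{n-1}},\qquad \det(z-H_n^\theta)=\tr T_n(z)-2\cos\theta .
\end{equation}
For each $z$, the Lyapunov exponent
\begin{equation}\label{1.4}
L(z)=\lim_{n\to\infty}\frac1n\log\|T_n(z)\|
\end{equation}
exists and is constant almost surely \cite{FK}. It is a nonnegative subharmonic function of $z$
(see \cite{CS}), and $L(z)-\log\abs z\to0$ at infinity. We set
\begin{equation}\label{1.5}
d\rho=\frac1{2\pi}\Delta L,\qquad Z=\{z\mid L(z)=0\},\qquad
u_\mu(z)=\int\log\abs{z-w}\,d\mu(w).
\end{equation}
The \emph{Thouless formula} is the assertion that the density of states is $d\rho$, that is,
that its logarithmic potential is $L$. For real potentials this is classical:

\begin{theorem}[Pastur \cite{Pas}, Avron--Simon \cite{AS}]\label{T1.1}
If $v$ is real, then for a.e.\ $\omega$, both $d\nu_n$ and $d\nu_n^\theta$ converge weakly
to $d\rho$.
\end{theorem}

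The convergence comes from traces. The ergodic theorem gives a limit for
$\frac1n\tr(H_n^\ell)$, and a bounded perturbation of rank two does not change that limit.
This much is true for complex $v$. But the moments $\int z^\ell\,d\mu$ do not determine a
measure on the plane, and convergence has been proven under additional hypotheses:

\begin{theorem}[Goldsheid--Khoruzhenko \cite{GK}]\label{T1.2}
If the $V(n)$ are independent, then $d\nu_n\to d\rho$ almost surely.
\end{theorem}

\begin{theorem}[Wang--Wang--You--Zhou \cite{WWYZ}]\label{T1.3}
If $\tau$ is an ergodic translation of a torus, $v$ is real analytic and complex valued, and
$Z$ has area zero, then $d\nu_n\to d\rho$ almost surely.
\end{theorem}

These results leave open whether every bounded ergodic potential has a density of states.
Our main result is that the answer is no.

Let $\bbZ_2$ be the $2$-adic integers with Haar measure, and let $\tau x=x+1$. This map is
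ergodic. Write each nonzero $x$ as $2^jy$ with $y$ odd, and define
\begin{equation}\label{1.6}
f(x)=\begin{cases}+1,& y\equiv1\pmod4,\\ -1,& y\equiv 3\pmod 4.\end{cases}
\end{equation}
Put $f(0)=1$. On the positive integers, $f$ is the regular paperfolding sequence (see
\cite{AlSh}). Let $d\sigma$ be normalized arc length on the unit circle.

\begin{theorem}\label{T1.4}
For $x\in\bbZ_2$, let
\begin{equation}\label{1.7}
V_x(n)=i\,[f(x+n)-f(x+n-1)].
\end{equation}
Then $L(z)=\log^+\abs z$, and the following hold.
\begin{enumerate}
\item[\rm(i)] For every $x$, each weak limit point of $d\nu_n$ has the form
$t\delta_0+(1-t)\,d\sigma$. Along the even integers, $d\nu_n\to d\sigma$.
\item[\rm(ii)] For a.e.\ $x$, there are infinitely many $n=2^k$ such that
\begin{equation}\label{1.8}
z^{n/4}\ \text{ divides }\ \det(z-H_{n-1})
\end{equation}
and, for all $\theta$,
\begin{equation}\label{1.9}
\det(z-H_n^\theta)=z^n+2-2\cos\theta .
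\end{equation}
\item[\rm(iii)] For a.e.\ $x$, there are infinitely many $n=2^k$ such that
$\det(z-H_n^0)=z^n-4$.
\end{enumerate}
In particular, for a.e.\ $x$, neither $d\nu_n$ nor $d\nu_n^0$ converges.
\end{theorem}

\begin{remarks}
1. In the boxes of (ii), all periodic eigenvalues equal $0$, while the antiperiodic ones
equidistribute on the unit circle. So independence of the boundary condition fails too.

\smallskip
2. Averaging does not restore convergence. The proof shows that
$\int\nu_{2^k-1}(\{0\})\,dx\geq\frac1{32}-o(1)$, while by (i) the averaged measures tend to
$d\sigma$ along the even integers.

\smallskip
3. A remark in \cite{WWYZ} announces quasi-periodic Jacobi operators for which $Z$ has positive
area and the Thouless formula is false. In Theorem~\ref{T1.4} the off-diagonal entries are all
$1$, and what fails is the existence of the limit.
\end{remarks}

The algebra behind Theorem~\ref{T1.4} is a form of the folding lemma for continued fractions;
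see Mend\`es France \cite{MF} and van der Poorten--Shallit \cite{vdPS}. Related doubling
constructions have been used in physics to produce large Jordan blocks \cite{TMNS}. Another
relative is the self-similar sequence of hopping signs of
Chandler-Wilde--Chonchaiya--Lindner \cite{CCL}, whose spectrum contains the unit disk. Folding
by itself describes boxes with specially placed endpoints. The additional point here is that
certain folded blocks have transfer matrix equal to the identity to very high order at $z=0$.
This property survives conjugation, so it is seen from a typical starting point.

In the example, $Z$ is a disk. Our second result shows that in any counterexample $Z$ must
contain one.

\begin{theorem}\label{T1.5}
Let $V_\omega$ be any bounded complex ergodic potential. For a.e.\ $\omega$, every weak limit
point $d\mu$ of $d\nu_n$, or of $d\nu_n^\theta$ for any $\theta$, obeys
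\begin{equation}\label{1.10}
\max(u_\mu(z),0)=L(z)\qquad\text{for all }z\in\bbC .
\end{equation}
If $Z$ has empty interior, then for a.e.\ $\omega$, both $d\nu_n$ and $d\nu_n^\theta$ converge
weakly to $d\rho$.
\end{theorem}

\begin{remark}
This removes all assumptions on the dynamics and on the regularity of $v$ from
Theorem~\ref{T1.3}, and it replaces zero area by empty interior. By Theorem~\ref{T1.4}, the
maximum in \eqref{1.10} cannot be omitted.
\end{remark}

Section~\ref{s2} computes the transfer matrices of \eqref{1.7}, and Section~\ref{s3} deduces
Theorem~\ref{T1.4}. Sections~\ref{s4} and \ref{s5} prove Theorem~\ref{T1.5}. Section~\ref{s6}
gives counterexamples that are arbitrarily sparse, counterexamples on $\bbZ^d$, and analytic
quasi-periodic Jacobi matrices with no density of states.

\section{Folding}\label{s2}

Throughout this section and the next, $V$ is given by \eqref{1.7}. We display the dependence of
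matrices on $x$ and suppress their dependence on $z$. We aim at the following statement.

\begin{proposition}\label{P2.1}
Let $n=2^k$ with $k\geq2$, and let $r$ be an integer with $0<r<n/2$.
\begin{enumerate}
\item[\rm(i)] If $x\equiv r\pmod{4n}$, then $\tr T_n(x)=z^n-2$.
\item[\rm(ii)] If $x\equiv 2n+r\pmod{4n}$, then $\tr T_n(x)=z^n+2$, and every entry of
$T_n(x)-I$ is divisible by $z^{n/4}$.
\end{enumerate}
\end{proposition}

We need two symmetries of $f$:
\begin{alignat}{2}
f(y+j)&=-f(y-j)\qquad&&\text{if } y\in2^k\bbZ_2,\ 0<j<2^k,\label{2.1}\\
f(t+2^k)&=f(t)\qquad&&\text{if } t\notin 2^{k-1}\bbZ_2 .\label{2.2}
\end{alignat}
For \eqref{2.1}, write $j=2^hw$ with $w$ odd, so $h<k$. The odd parts of $y\pm j$ are
$2^{-h}y\pm w$, and they differ by $2w\equiv2\pmod 4$. For \eqref{2.2}, note that the odd parts
of $t$ and $t+2^k$ differ by a multiple of $4$.

Next we move the potential from the sites to the bonds. For $s=\pm1$, let
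\begin{equation}\label{2.3}
S=\mat z{-1}10,\qquad C_s=\mat1{-is}{-is}0,\qquad D_s=\mat10{is}1 .
\end{equation}
All three have determinant $1$, and
\[
(D_sC_s)(SD_t^{-1})=\mat1{-is}01\mat{z+it}{-1}10=\mat{z-i(s-t)}{-1}10 .
\]
The product \eqref{1.2} therefore telescopes:
\begin{equation}\label{2.4}
T_n(x)=D_{f(x+n)}\,M_n(x)\,D_{f(x)}^{-1},\qquad
M_n(x)=C_{f(x+n)}S\cdots C_{f(x+1)}S .
\end{equation}
For $y\in2^k\bbZ_2$, define $B_k(y)$ by $M_{2^k}(y)=C_{f(y+2^k)}B_k(y)$. Thus $B_0=S$ and
\begin{equation}\label{2.5}
B_k(y)=S\,C_{f(y+2^k-1)}\,S\cdots S\,C_{f(y+1)}\,S .
\end{equation}

\begin{lemma}\label{L2.2}
Let $y\in2^{k+1}\bbZ_2$ and $s=f(y+2^k)$. If $B_k(y)$ has first row $(a,-b)$, then
\begin{equation}\label{2.6}
B_{k+1}(y)=\mat{a^2}{-ab-is}{ab-is}{-b^2}.
\end{equation}
\end{lemma}

\begin{proof}
The operation
\[
\mat\alpha\beta\gamma\delta^{\!\sharp}=\mat\alpha{-\gamma}{-\beta}\delta
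\]
reverses the order of products, and $S^\sharp=S$, $C_s^\sharp=C_{-s}$. So \eqref{2.1}, applied
at the point $y+2^k$, gives $B_k(y+2^k)=B^\sharp$, where $B=B_k(y)$. Hence
$B_{k+1}(y)=B^\sharp C_sB$.

Write $C_s=E-isK$, with $E=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
$K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Direct multiplication gives
\[
B^\sharp EB=\mat{a^2}{-ab}{ab}{-b^2},\qquad B^\sharp KB=(\det B)K=K,
\]
which is \eqref{2.6}.
\end{proof}

Let $(a_k,-b_k)$ be the first row of $B_k(y)$. Then $a_0=z$ and $b_0=1$, and the lemma yields
\begin{equation}\label{2.7}
a_k=z^{2^k},\qquad b_{k+1}=a_kb_k\pm i .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P2.1}]
Let $y=x-r$. Then $y/n$ is congruent modulo $4$ to $0$ in case (i) and to $2$ in case (ii). So
$f(y+n/2)=1$ in both cases, while $s=f(y+n)$ is $+1$ in case (i) and $-1$ in case (ii). With
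$a=a_{k-1}=z^{n/2}$ and $b=b_{k-1}$, Lemma~\ref{L2.2} gives
\begin{align}
M_n(y)&=C_s\mat{a^2}{-ab-i}{ab-i}{-b^2}\notag\\
&=-sI+\mat{a^2-isab}{-ab-i(1-sb^2)}{-isa^2}{isab}.\label{2.8}
\end{align}
The trace is $z^n-2s$. By \eqref{2.7}, $b\equiv\pm i$ modulo $z^{n/4}$, so $z^{n/4}$ divides
$1+b^2$. Hence, for $s=-1$, every entry of $M_n(y)-I$ is divisible by $z^{n/4}$.

It remains to pass from $y$ to $x$. None of the points $y+1,\dots,y+r=x$ is divisible by $n/2$.
By \eqref{2.2}, $M_r(y+n)=M_r(y)$ and $f(x+n)=f(x)$. Also,
\[
M_n(x)M_r(y)=M_{n+r}(y)=M_r(y+n)M_n(y).
\]
With $G=D_{f(x)}M_r(y)$, \eqref{2.4} now says that
\begin{equation}\label{2.9}
T_n(x)=G\,M_n(y)\,G^{-1}.
\end{equation}
Both $G$ and $G^{-1}$ have polynomial entries, so the assertions for $M_n(y)$ carry over to
$T_n(x)$.
\end{proof}

\begin{proposition}\label{P2.3}
Uniformly in $x\in\bbZ_2$ and $\abs z\leq1$,
\begin{equation}\label{2.10}
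\|T_n(x)\|\leq e^{o(n)} .
\end{equation}
\end{proposition}

\begin{proof}
For $\abs z\leq1$, \eqref{2.7} implies $\abs{b_k}\leq k+1$. So, by \eqref{2.6},
$\|M_{2^k}(y)\|\leq c(k+1)^2$ for $y\in2^k\bbZ_2$, with $c$ an absolute constant. Partition
$\{x+1,\dots,x+n\}$ into maximal blocks of the form $\{y+1,\dots,y+2^k\}$ with
$y\in2^k\bbZ_2$. There are at most two of each length, and $2^k\leq n$. By \eqref{2.4},
$\log\|T_n(x)\|=O((\log n)^2)$.
\end{proof}

\section{Failure of Convergence: The Paperfolding Potential}\label{s3}

Here we prove Theorem~\ref{T1.4}. We use the following standard facts (see \cite{Hor,Ran}). If
positive measures $d\mu_j$ on a fixed compact set converge weakly to $d\mu$, then
\begin{equation}\label{3.1}
u_{\mu_j}\to u_\mu\ \text{ in } L^1_{\rm loc}(\bbC),\qquad
\limsup_{j\to\infty} u_{\mu_j}(z)\leq u_\mu(z)\ \text{ for all } z .
\end{equation}
Also, two subharmonic functions that agree a.e.\ agree everywhere. The next lemma is a
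qualitative form of the theorem of Erd\H{o}s--Tur\'an \cite{ET}.

\begin{lemma}\label{L3.1}
Let $n_j\to\infty$, and let $Q_j$ be monic polynomials with zeros in a fixed compact set such
that
\[
\abs{Q_j(0)}\geq1,\qquad \max_{\abs z=1}\,\abs{Q_j(z)}\leq e^{o(n_j)} .
\]
If the measures giving weight $1/n_j$ to each zero of $Q_j$ converge weakly to $d\mu$, then
$d\mu$ is a multiple of $d\sigma$.
\end{lemma}

\begin{proof}
Let $c=\mu(\bbC)=\lim(\deg Q_j)/n_j$. The maximum principle gives
\[
\abs{Q_j(z)}\leq e^{o(n_j)}\max(1,\abs z)^{\deg Q_j}.
\]
By \eqref{3.1}, $u_\mu\leq c\log^+\abs z$ a.e., and then everywhere by the submean inequality.
Also $u_\mu(0)\geq0$ by \eqref{3.1}. So $u_\mu=0$ on $\abs z<1$ by the maximum principle.
Likewise, $u_\mu-c\log\abs z$ is subharmonic and nonpositive on $\{\abs z>1\}\cup\{\infty\}$ and
is zero at $\infty$, so it vanishes there identically. Thus $u_\mu=c\,u_\sigma$ a.e., and
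$d\mu=c\,d\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
The entries of $T_n$ have degree at most $n$, so \eqref{2.10} implies
$0\leq L\leq\log^+\abs z$. Since $L-\log\abs z\to0$ at infinity, the maximum principle gives
$L=\log^+\abs z$.

\smallskip
(i) Write $P_n=z^{\ell_n}Q_n$ with $Q_n(0)\neq0$. The coefficients of $P_n$ are Gaussian
integers, so $\abs{Q_n(0)}\geq1$. By \eqref{2.10}, Lemma~\ref{L3.1} applies to the $Q_n$.
Hence $d\nu_n\to t\delta_0+(1-t)\,d\sigma$ along any subsequence on which $\ell_n/n\to t$. This
identifies the form of the limit points.

Since $V$ takes values in $\{0,\pm2i\}$, the recursion
$P_{n+1}=(z-V(n+1))P_n-P_{n-1}$ gives $P_{n+1}(0)\equiv P_{n-1}(0)$ modulo $2\bbZ[i]$. As
$P_0=1$, we get $\ell_n=0$ for all even $n$.

\smallskip
(ii), (iii) Write $x=\sum_{j\geq0}x_j2^j$. Under Haar measure, the digits $x_j$ are independent
fair bits. Suppose that $x_0,\dots,x_{k-2}$ are not all zero, as is the case for all large $k$
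when $x\neq0$. Then the hypothesis of Proposition~\ref{P2.1}(i) holds for some $r$ exactly when
$(x_{k-1},x_k,x_{k+1})=(0,0,0)$. The hypothesis of Proposition~\ref{P2.1}(ii) holds for some
$r$ exactly when this triple is $(0,0,1)$. Each pattern has probability $\frac18$ and almost
surely occurs infinitely often.

Now apply \eqref{1.3}. The traces give \eqref{1.9} and (iii). Since $P_{n-1}$ is the $(2,1)$
entry of $T_n-I$, we also get \eqref{1.8}.

\smallskip
By (i) and \eqref{1.8}, $d\nu_n$ has both $d\sigma$ and a measure with mass at least $\frac14$
at $0$ among its limit points. By \eqref{1.9} and (iii), $d\nu_n^0$ has both $\delta_0$ and
$d\sigma$ among its limit points.
\end{proof}

\section{A Lemma on Subharmonic Functions}\label{s4}

We turn to general potentials. The following lemma will be used three times, in each case to
show that a set of energies where some cancellation occurs has area zero.

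\begin{lemma}\label{L4.1}
Let $L\geq0$ be subharmonic on $\bbC$, let $A$ be a bounded measurable set, and let $c>0$. If
$L-cL\chi_A$ agrees a.e.\ with a subharmonic function, then $L=0$ a.e.\ on $A$.
\end{lemma}

\begin{proof}
A subharmonic function in $L^\infty_{\rm loc}$ belongs to $H^1_{\rm loc}$. Indeed, a smooth
subharmonic $g\geq0$ obeys $\Delta(g^2)\geq2\abs{\nabla g}^2$, and one reduces locally to this
case by adding a constant and mollifying.

So $w=L\chi_A$, being a multiple of a difference of two such functions, lies in $H^1(\bbC)$. It
is nonnegative and has compact support. The gradient of an $H^1_{\rm loc}$ function vanishes
a.e.\ on the zero set of that function \cite[Ch.~6]{LL}. Hence $\nabla w=\nabla L$ a.e.\ on $A$,
and $\nabla w=0$ a.e.\ off $A$. Therefore
\[
\int\abs{\nabla w}^2=\int\nabla L\cdot\nabla w\leq0,
\]
where the inequality follows from $\Delta L\geq0$ by mollifying $w$. Thus $w=0$.
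\end{proof}

We will check the hypothesis by means of the following remark. If subharmonic functions are
locally uniformly bounded and converge a.e., then the limit has nonnegative distributional
Laplacian, so it agrees a.e.\ with a subharmonic function.

\section{General Potentials: The Thouless Formula}\label{s5}

This section proves Theorem~\ref{T1.5}. By Fubini's theorem, for a.e.\ $\omega$, \eqref{1.4}
holds for a.e.\ $z$. Fix such an $\omega$. The rest of the argument is deterministic.

We use the Ruelle--Oseledets theorem (\cite{Rue}; see also \cite[Sect.~10.5]{OPUC2}) in the
following form. Let $T_n$ be the successive products of a bounded sequence in
$\mathrm{SL}(2,\bbC)$, and suppose $\frac1n\log\|T_n\|\to L>0$. Then there is a vector
$\xi\neq0$ with $\frac1n\log\|T_n\xi\|\to-L$, and $\frac1n\log\|T_n\eta\|\to L$ for every
$\eta\notin\bbC\xi$. Recall also that $\|T^{-1}\|=\|T\|\geq1$ on $\mathrm{SL}(2,\bbC)$.

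Let $R=\|v\|_\infty+3$. All eigenvalues of $H_n$ and $H_n^\theta$ lie in $\abs z<R$. For
$\abs z\geq R$, induction in the three-term recursion gives
\begin{equation}\label{5.1}
\abs{P_n(z)}\geq2\abs{P_{n-1}(z)},\qquad\text{so}\qquad\abs{P_n(z)}\geq2^n .
\end{equation}

We first rule out cancellation at the left end of the box.

\begin{proposition}\label{P5.1}
For a.e.\ $z$, $\frac1n\log\|T_n(z)e_1\|\to L(z)$.
\end{proposition}

\begin{proof}
These functions are subharmonic and locally uniformly bounded. Wherever \eqref{1.4} holds, they
converge to $L(z)$ or to $-L(z)$. This is the theorem just quoted if $L(z)>0$, and it follows
from $\|T_n^{-1}\|=\|T_n\|$ if $L(z)=0$. Let $A$ be the set where the limit is negative. It is
bounded by \eqref{5.1}, and the limit equals $L-2L\chi_A$ a.e. Since $L>0$ on $A$,
Lemma~\ref{L4.1} shows that $A$ has area zero.
\end{proof}

This controls the pair $(P_n,P_{n-1})$. To control a single determinant, we look at a short
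window at the right end of the box.

Let $d\mu$ be a limit point of $d\nu_n$ (the Dirichlet case) or of $d\nu_n^\theta$ (the periodic
case), and put $u=u_\mu$. Let $\Lambda_n$ denote the corresponding characteristic polynomial. By
\eqref{3.1}, there is a subsequence along which
\begin{equation}\label{5.2}
\frac1n\log\abs{\Lambda_n(z)}\to u(z)>-\infty\qquad\text{for a.e.\ }z .
\end{equation}
From now on, $n$ runs through this subsequence. Call $z$ \emph{good} if \eqref{1.4},
\eqref{5.2}, and the conclusion of Proposition~\ref{P5.1} hold at $z$. Almost every $z$ is good,
and for good $z$,
\begin{equation}\label{5.3}
u(z)\leq L(z),\qquad\text{with equality if }\abs z\geq R .
\end{equation}
The inequality is clear from \eqref{1.3}. In the Dirichlet case, equality follows from
\eqref{5.1} and Proposition~\ref{P5.1}. In the periodic case, note that
$\tr T_n=P_n-\widetilde P_n$, where $\widetilde P_n$ is the Dirichlet determinant for
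$\{2,\dots,n-1\}$. Applying \eqref{5.1} at each end of the box gives
$\abs{\widetilde P_n}\leq\frac14\abs{P_n}$ for $\abs z\geq R$. So $\Lambda_n$ and $P_n$ have the
same exponential rate there.

\begin{proposition}\label{P5.2}
Let $0<\veps<\frac12$, $j=\lfloor\veps n\rfloor$, and $m=n-j$. Let $z$ be good. In the Dirichlet
case,
\begin{equation}\label{5.4}
\frac1n\log\|T_mT_n^{-1}e_2\|\to\max\bigl(-\veps L,\ u-(1-\veps)L\bigr).
\end{equation}
In the periodic case,
\begin{equation}\label{5.5}
\frac1n\log\|T_jT_nT_m^{-1}\|\to\max\bigl(0,\ u-(1-2\veps)L\bigr).
\end{equation}
\end{proposition}

\begin{proof}
If $L(z)=0$, then $T_j$, $T_m$, $T_n$ and their inverses have norm $e^{o(n)}$, so both limits
are $0$. So are both right sides, since $u\leq0$.

Suppose $L(z)>0$. By Proposition~\ref{P5.1}, $e_1\notin\bbC\xi$, so we can normalize $\xi$ by
$\det(e_1,\xi)=1$. Let $F_\ell$ be the matrix with columns $\Phi_\ell=T_\ell e_1$ and
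$\Psi_\ell=T_\ell\xi$. Then $T_\ell=F_\ell F_0^{-1}$, and
\begin{equation}\label{5.6}
\|\Phi_\ell\|=e^{\ell L+o(\ell)},\qquad\|\Psi_\ell\|=e^{-\ell L+o(\ell)} .
\end{equation}
Since $\det F_\ell=1$, the first row of $F_\ell^{-1}$ has norm $\|\Psi_\ell\|$ and the second
has norm $\|\Phi_\ell\|$. Below, a quantity has \emph{rate} $\gamma$ if its norm is
$e^{\gamma n+o(n)}$.

In the Dirichlet case,
\[
T_mT_n^{-1}e_2=F_mF_n^{-1}e_2=-(\Psi_n)_1\,\Phi_m+P_n\Psi_m .
\]
The first term has rate at most $-\veps L$, and the second has rate $u-(1-\veps)L$. This proves
the upper bound in \eqref{5.4}, and it proves the lower bound when $u-(1-\veps)L>-\veps L$. In
the remaining case, use $\|T_mT_n^{-1}e_2\|\geq\|T_nT_m^{-1}\|^{-1}$ together with
\[
\|T_nT_m^{-1}\|\leq\|\Phi_n\|\,\|\Psi_m\|+\|\Psi_n\|\,\|\Phi_m\|\leq e^{\veps nL+o(n)} .
\]

In the periodic case, $T_jT_nT_m^{-1}=F_j\Gamma F_m^{-1}$ with $\Gamma=F_0^{-1}F_n$. The first
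column of $\Gamma$ has rate $L$ and the second has rate $-L$. Expand the product into four terms
of rank one, one for each entry of $\Gamma$. By \eqref{5.6}, the terms containing $\Gamma_{21}$,
$\Gamma_{12}$, and $\Gamma_{22}$ have rates at most
\[
-\veps L+L-(1-\veps)L=0,\qquad \veps L-L+(1-\veps)L=0,\qquad -2\veps L,
\]
respectively. The remaining term has norm
\[
\abs{\Gamma_{11}}\,\|\Phi_j\|\,\|\Psi_m\|=\abs{\Gamma_{11}}\,e^{-(1-2\veps)nL+o(n)} .
\]
Since $\tr\Gamma=\tr T_n$ and $\Gamma_{22}\to0$, we have $\Gamma_{11}=\Lambda_n+O(1)$. So this
term has rate $u-(1-2\veps)L$ if $u>0$, and it decays exponentially if $u\leq0$. Combined with
$\|T_jT_nT_m^{-1}\|\geq1$, this proves \eqref{5.5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}]
Let $A$ be the set of good $z$ with $u(z)<L(z)$. It is bounded by \eqref{5.3}.

The vector in \eqref{5.4} and the matrix in \eqref{5.5} have entries that are polynomials in
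$z$. So the left sides are subharmonic, and they are locally uniformly bounded. Dividing the
limits by $\veps$ and $2\veps$, respectively, we see that
\[
\max\Bigl(-L,\ L-\frac{L-u}{\veps}\Bigr)\quad\text{(Dirichlet)},\qquad
\max\Bigl(0,\ L-\frac{L-u}{2\veps}\Bigr)\quad\text{(periodic)}
\]
agrees a.e.\ with a subharmonic function. These functions lie between $-L$ and $L$. As
$\veps\downarrow0$, they converge a.e.\ to $L-2L\chi_A$ and $L-L\chi_A$, respectively. In either
case, Lemma~\ref{L4.1} gives $L=0$ a.e.\ on $A$.

Thus, at a.e.\ point, either $u=L$ or $u<L=0$. So \eqref{1.10} holds a.e., and then everywhere,
since both sides are subharmonic.

Finally, $\{z\mid u(z)<0\}$ is open because $u$ is upper semicontinuous, and by \eqref{1.10} it
lies in $Z$. If $Z$ has empty interior, this set is empty, so $u=L$ and $d\mu=d\rho$. All the
counting measures live on one compact set, so uniqueness of the limit point implies convergence.
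\end{proof}

\section{Further Counterexamples}\label{s6}

We close with three more settings in which the density of states fails to exist. The first shows
that it suffices to perturb the free Laplacian on a set of arbitrarily small density.

\begin{theorem}\label{T6.1}
Let $\ell=2^h$ with $h\geq1$. Let $f_\ell=f$ on $\ell\bbZ_2$ and $f_\ell=0$ elsewhere, and define
$V_x$ by \eqref{1.7} with $f_\ell$ in place of $f$. Then $V_x$ takes values in $\{0,\pm i\}$ and
is nonzero on a set of density $2/\ell$. For a.e.\ $x$, $d\nu_n$ does not converge.
\end{theorem}

\begin{proof}
The statements about $V_x$ are clear. The relations \eqref{2.1} and \eqref{2.2} compare points
that are divisible by the same powers of $2$, so they hold for $f_\ell$. With $C_0=D_0=I$,
\eqref{2.4} also holds. Now $B_k=S^{2^k}$ for $k\leq h$, and Lemma~\ref{L2.2} applies for
$k\geq h$.

Let $p$ be the $(1,1)$ entry of $S^\ell$, a monic polynomial of degree $\ell$. For $k\geq h$,
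\eqref{2.7} becomes $a_k=p^{2^k/\ell}$ and $b_{k+1}=a_kb_k\pm i$. The proof of
Proposition~\ref{P2.3} then gives \eqref{2.10} on $\{\abs p\leq1\}$. For $n\geq4\ell$, the proof
of Proposition~\ref{P2.1}(ii) gives divisibility of $T_n-I$ by $p^{n/(4\ell)}$. As in
Section~\ref{s3}, for a.e.\ $x$ this occurs for infinitely many $n$.

For these $n$, $d\nu_{n-1}$ gives mass at least $\frac14$ to the zeros of $p$. On the other
hand, the maximum principle applied to $(P_n-1)/p^{n/(4\ell)}$ gives
\[
\abs{P_n-1}\leq e^{o(n)}\abs p^{n/(4\ell)}\qquad\text{on }\{\abs p\leq1\} .
\]
So, for large such $n$, $d\nu_n$ gives no mass to the open set $\{\abs p<\frac12\}$.
\end{proof}

\begin{theorem}\label{T6.2}
For every $d\geq1$, there is an ergodic potential on $\bbZ^d$ taking finitely many values such
that, almost surely, the Dirichlet eigenvalue counting measures of the cubes $\{1,\dots,n\}^d$ do
not converge.
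\end{theorem}

\begin{proof}
Take $V_{x^{(1)}}(n_1)+\dots+V_{x^{(d)}}(n_d)$, with $V_x$ as in \eqref{1.7} and the $x^{(j)}$
independent. Translation by $\bbZ^d$ is ergodic on $\bbZ_2^d$. The counting measure of a cube is
the convolution of the $d$ one-dimensional counting measures. Along even $n$, it tends to the
$d$-fold convolution of $d\sigma$, which has no atoms. Almost surely, the digit pattern $(0,0,1)$
occurs at the same place in all the $x^{(j)}$ infinitely often. By \eqref{1.8}, infinitely many
cubes then have mass at least $4^{-d}$ at $0$.
\end{proof}

The potential \eqref{1.7} is not uniformly almost periodic, and we do not know whether a
Schr\"odinger counterexample can be. For Jacobi matrices, there is even an analytic
quasi-periodic one. Its recursion is that of the Rogers--Ramanujan continued fraction on the unit
circle, which Lubinsky \cite{Lub} used in Pad\'e theory.

\begin{theorem}\label{T6.3}
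Let $J_n$ be the symmetric tridiagonal $n\times n$ matrix with zero diagonal and off-diagonal
entries $e^{2\pi i(\varphi+j\alpha)}$, $1\leq j<n$. For a dense $G_\delta$ set of
$\alpha\in\bbR$ and for every $\varphi\in\bbR$, the eigenvalue counting measures of $J_n$ do not
converge.
\end{theorem}

\begin{proof}
Let $w=e^{4\pi i\varphi}$ and $q=e^{4\pi i\alpha}$. The characteristic polynomials obey
$P_{j+1}=zP_j-wq^jP_{j-1}$. For even $n$, $\abs{P_n(0)}=1$. All zeros lie in $\abs z\leq2$, so by
\eqref{3.1}, no limit point along the even integers has an atom at $0$.

Now let $\alpha$ be rational with odd reduced denominator $r$, so that $q$ is a primitive $r$th
root of unity. Let
\[
\Pi=\mat z{-wq^{r-1}}10\cdots\mat z{-w}10 .
\]
Its trace is a polynomial in $w$ of degree at most $r/2$. The trace is unchanged under
$w\mapsto qw$, which permutes the factors cyclically. So it does not depend on $w$, and it equals
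$z^r$. Hence $\Pi^2=z^r\Pi-(\det\Pi)I$, and the $(2,1)$ entries give
\begin{equation}\label{6.1}
P_{2r-1}=z^rP_{r-1}.
\end{equation}
By continuity, this rational has an open neighborhood in which, for all $\varphi$, $J_{2r-1}$ has
at least $r$ eigenvalues in $\abs z<1/r$. The $\alpha$ that lie in such neighborhoods for
infinitely many $r$ form a dense $G_\delta$. For these $\alpha$, some limit point has mass at
least $\frac12$ at $0$.
\end{proof}

\end{document}
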